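# Exact reflection and transmission laws for large one-dimensional fermion clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two colliding clusters of $n$ fermions with opposite spins have suggested that the reflectance obeys $R_n\simeq nR_1$ at weak contact interaction $u$, and that the transmittance obeys $T_n\simeq nT_1$ at strong interaction. We study this collision analytically for large $n$, with the cluster radius a fixed fraction $s$ of the release distance. Both laws acquire factors depending on $s$, which we obtain in closed form. For strong repulsion we determine the whole final state, with a norm error of nearly $1/n$, through the crossover at $u\sim n^{3/2}$ where $T_n\simeq nT_1$ fails. The number of transmitted atoms is distributed as the spin transferred across a domain wall in the uniform Heisenberg chain, at an explicit time. A separate bound, valid at every repulsion, shows that the clusters stay unmixed for times $t\ll u/\sqrt n$.

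## I. Introduction

Cold atoms allow a many-body collision to be prepared and followed in isolation, as in the experiment on oppositely polarized Fermi clouds [1]. Its one-dimensional version was simulated in Refs. [2–4]. Ozaki, Tezuka and Kawakami [2] found $R_n\simeq nR_1$ as $u\to0$ and $T_n\simeq nT_1$ as $u\to\infty$ for a few atoms. They later reproduced both laws with an independent collision model [5], which assumes $n^2$ ordered two-body collisions at one common momentum.

Strongly repulsive trapped gases are also known to map onto spin chains [6], and such chains have been used for quench dynamics [7]. That mapping is an expansion in $1/u$ at fixed particle number. It does not control a collision of large clusters, in which the time-integrated exchange couplings have a sum that grows with $n$.

Here we start from the continuum Hamiltonian and assume no collision model. We obtain corrected forms of both laws (Theorems 1 and 2), the crossover that ends the strong-interaction law together with its counting statistics (Theorem 2), and a nonperturbative bound on mixing (Theorem 3). To our knowledge these results are new.

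## II. Theoretical conditions

We set $\hbar=m=\omega=1$ and $N=2n$. The Hamiltonian is

$$H=H_0+u\sum_{j<l}\delta(x_j-x_l),\qquad H_0=\tfrac12\sum_j(-\partial_j^2+x_j^2).$$

At $t=0$ the spin-down atoms fill the oscillator orbitals $h_j(x+a)$, and the spin-up atoms fill $h_j(x-a)$, with $0\le j<n$. We call this state $\Psi_0$.

Let $\mathcal T$ count the spin-up atoms in $x<0$. At $t=\pi$ we define $T_n=\langle\mathcal T\rangle/n$ and $R_n=1-T_n$. Two atoms with momenta $\pm a$ are reflected with probability $u^2/(u^2+4a^2)$. We therefore use $R_1=u^2/4a^2$ and $T_1=4a^2/u^2$ as the weak and strong reference values.

In the phase plane $z=x+ip$, the clusters fill discs of radius $\sqrt{2n}$ centered at $\pm a$. Throughout,

$$s=\sqrt{2n}/a\in(0,1)$$

is fixed and $n$ is large. Constants $C,c>0$ may depend on $s$ and on the small exponents introduced below.

For any $\eta>0$, the orbitals and their derivatives have weight $O(e^{-cn})$ farther than $(1+\eta)\sqrt{2n}$ from their centers. Cutting them off smoothly thus gives a normalized state $\Psi_c$ with all up spins in $x>1$, all down spins in $x<-1$, and $\|\Psi_c-\Psi_0\|=O(e^{-cn})$. It lies in the domain of $H$ for every $u$, and $H\Psi_c=H_0\Psi_c$.

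Let $\Phi(t)$ be the normalized spinless Slater determinant of all $2n$ freely evolving orbitals, with density $\rho_0(x,t)$. Define

$$y(t)=\int|x|\rho_0\,dx,\qquad \theta=\frac1u\int_0^\pi y(t)\,dt .$$

By the semicircle law, $y(t)$ is asymptotic to $2n$ times the disc average of $|\mathrm{Re}(e^{-it}z)|$. The time integral of this quantity is $2|z|$. The angular mean of $|1+re^{i\phi}|$ is ${}_2F_1(-\frac12,-\frac12;1;r^2)$, and averaging over the radius gives

$$\theta=\frac{4na}{u}F(s)\,[1+o(1)],\qquad F(s)={}_2F_1(-\tfrac12,-\tfrac12;2;s^2)=1+\frac{s^2}8+\cdots.\tag{1}$$

In particular, $\theta$ is of order $n^{3/2}/u$.

## III. Analysis by the ordered-sector method

In this section $u>0$ and $\varepsilon=1/u$. We fix a small $\delta>0$, assume $\theta\le n^\delta$, and put $L=\lceil n^{2\delta}\rceil$. The notation $X\lesssim Y$ means $X\le CL^{C'}Y$ with an absolute exponent $C'$.

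### A. Boundary conditions and the spin chain

We restrict wave functions to $\Omega=\{x_1<\dots<x_N\}$ and multiply them by $\sqrt{N!}$. The spins are then labeled by their order. Let $W_k$ be the wall $x_k=x_{k+1}$, with Lebesgue measure in the $N-1$ remaining coordinates. Put $\nu_k=\partial_{k+1}-\partial_k$, and let $Q_k$ project spins $k,k+1$ onto their singlet.

Finite-energy states satisfy $Q_k\xi=\xi$ on $W_k$. For such $\xi$ and $\psi$, with $\psi$ smooth, Green's formula for the energy form $q$ of $H$ gives

$$q(\xi,\psi)=\langle\xi,H_0\psi\rangle+\frac u2\sum_k\langle\xi,\psi-\varepsilon Q_k\nu_k\psi\rangle_{W_k},\qquad q(\xi,\xi)\ge\frac u2\|\xi\|_W^2 .\tag{2}$$

The subscript $W$ denotes the sum over walls.

Define

$$H_s=\sum_kQ_k,\qquad \chi(\theta)=e^{i\theta H_s}|\downarrow\cdots\downarrow\uparrow\cdots\uparrow\rangle .$$

Let $M$ count the up spins on the first $n$ sites. Let $\mathcal N(\theta)$ be the mean of $M$ for the same domain wall in the infinite chain.

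Let $\Pi_k$ project onto configurations with a down spin beyond site $k$. It commutes with every $Q_i$ except $Q_k$, so $|\partial_\theta\|\Pi_k\chi\||\le\frac12\|\Pi_{k-1}\chi\|$. Hence

$$\|\Pi_{n+m-1}\chi(\theta)\|\le\frac{(|\theta|/2)^m}{m!},\tag{3}$$

and likewise on the left. For $|\theta|\le Cn^\delta$, the spins farther than $L$ from the center are therefore frozen up to an error $O(e^{-L})$. By (3) and Duhamel's formula, $\langle\chi,M\chi\rangle=\mathcal N(\theta)+O(e^{-cn})$.

### B. Fluctuations of the orbital state

Let $\mathcal V$ be the span of the orbitals of $\Phi(t)$, and $K$ the projector onto it. This space is invariant under parity. Below, $K'$ projects onto any subspace of $\mathcal V$ of codimension at most four. We use three facts.

**(a)** The operators $x$ and $\partial$ raise the orbital index by at most one. Thus $\|xK\|=O(n^{1/2})$ and $\|\partial^\beta K\|=O(n^{\beta/2})$. The operators $(1-K')xK'$ and $(1-K')\partial^\beta K'$ have bounded rank.

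**(b)** Put $\rho_\beta(x)=\sup|\varphi^{(\beta)}(x)|^2$, the supremum being over unit vectors $\varphi\in\mathcal V$. For $\beta=0$ this is the density. Since $|\varphi(x)|^2\le\|\varphi\|\|\varphi'\|$, we have $\rho_0\le C\sqrt n$. The lowering operator $x+\partial$ maps $\mathcal V$ into itself with norm $O(\sqrt n)$. Therefore $\rho_\beta\le C(n+x^2)^\beta\rho_0$.

**(c)** For every interval or half-line $S$, the number variance $\|(1-K')1_SK'\|_{\rm HS}^2$ is at most $CL$. Indeed, up to $O(e^{-cn})$, $K$ is the sum of two translated and boosted kernels of the Gaussian unitary ensemble. The counting function of that ensemble differs from its semicircle value by at most $(\log n)^{C\log\log n}$, uniformly in position, except with probability smaller than any power of $1/n$ (Theorem 2.2 of Ref. [8]). Passing from $K$ to $K'$ is a change of bounded rank.

Put $p(t)=\dot y(t)=\int\mathrm{sgn}(x)\,j(x,t)\,dx$, where $j$ is the current. The current vanishes at $t=0$ and $t=\pi$, so $p(0)=p(\pi)=0$. Momentum balance gives

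$$y+\dot p=\sum_\varphi\left(|\varphi'|^2-\mathrm{Re}\,\bar\varphi\varphi''\right)\Big|_{x=0},\tag{4}$$

summed over an orthonormal basis of $\mathcal V$. By (b), $y$, $p$ and $\dot p$ are all $O(n^{3/2})$.

Let $\tau_{ij}=1$ for $j>i$ and $\tau_{ij}=-1$ for $j\le i$. On $\Omega$, define

$$Z_i=\sum_j\tau_{ij}\partial_j-\mathrm i p,\qquad S_i=\sum_j\tau_{ij}\partial_j^2,\qquad Y_i=\sum_j\tau_{ij}x_j .$$

**Lemma 1.** *Let $i,l,k$ lie within $2L$ of $n$. Let $P=Z_i$ with $d=1$, or let $P=Z_iZ_l$ or $S_i$ with $d=2$. Uniformly in $t$,*

$$\|P\Phi\|\lesssim n^{d/2},\qquad \|\nu_kP\Phi\|_{W_k}\lesssim n^{d/2+3/4},\qquad \|(Y_i-y)\Phi\|\lesssim n^{1/2}.$$

*Proof.* **Localization.** Apply derivatives of orders $\beta_1,\dots,\beta_r$ to $r\le4$ atoms, and fix their positions $\zeta_1,\dots,\zeta_r$. What remains of $\Phi$ is a multiple of a normalized Slater determinant $\Theta$ with a projector $K'$. Its squared norm is a Gram determinant, and is at most $\prod_m\rho_{\beta_m}(\zeta_m)$. All the norms below, including those on walls, are bounded by integrals of such reductions over the $\zeta_m$.

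Choose $J=[-x_*,x_*]$ with $\int_J\rho_0=8L$. Call a configuration good if all $|x_j|\le C\sqrt n$, and if the numbers of atoms left of, in, and right of $J$ are within $L$ of $n-4L$, $8L$ and $n-4L$.

In the state $\Theta$ each count is a sum of independent Bernoulli variables [9]. Its mean differs from that in $\Phi$ by at most four. By (c), Bernstein's inequality and the orbital tails, the configurations that are not good contribute at most $n^Ce^{-cL}$ to each norm.

In a good configuration, every atom whose rank is within $2L+1$ of $n$ lies in $J$. For the atoms outside $J$ we have $\tau_{ij}=\sigma(x_j)$, where $\sigma=\mathrm{sgn}\cdot1_{J^c}$. Introduce the outer operators

$$Z=\sum_j\sigma(x_j)\partial_j-\mathrm ip,\qquad S=\sum_j\sigma(x_j)\partial_j^2,\qquad Y=\sum_j\sigma(x_j)x_j,$$

where $\sigma$ is not differentiated in products.

Then $P$ is a sum of $O(L^2)$ terms. Each consists of $d'$ derivatives on atoms in $J$, times an outer factor $1$, $Z$, $Z^2$ or $S$ of order $d-d'$. Fix the differentiated inner atoms and, on a wall, the colliding pair. By (b), integrating over their positions costs

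$$\int_J\rho_\beta\lesssim n^\beta\quad\text{per atom},\qquad \int_J\rho_\beta\rho_{\beta'}\lesssim n^{\beta+\beta'+1/2}\quad\text{for the pair}.$$

Also $|Y_i-Y|\lesssim\sqrt n$. It therefore suffices to prove, for every $\Theta$,

$$\|Z\Theta\|,\ \|(Y-y)\Theta\|\lesssim\sqrt n,\qquad \|S\Theta\|,\ \|Z^2\Theta\|\lesssim n.\tag{5}$$

**One outer factor.** For a one-body operator $B$, put $B^\parallel=K'BK'$ and $B^\perp=(1-K')BK'$. Then

$$\sum_jB_j\Theta=(\mathrm{tr}B^\parallel+\widehat{B^\perp})\Theta,$$

where $\widehat{B^\perp}$ creates a particle–hole pair. We have $\|\widehat{B^\perp}\Theta\|=\|B^\perp\|_{\rm HS}$ and $\|\widehat{B^\perp}{}^2\Theta\|\le\sqrt2\|B^\perp\|^2_{\rm HS}$.

Insert $K'+(1-K')$ after $\sigma$ and use (a) and (c). This gives $\|B^\perp\|_{\rm HS}\lesssim\sqrt n$ for $B=\sigma\partial$ and $\sigma x$, and $\|B^\perp\|_{\rm HS}\lesssim n$ for $B=\sigma\partial^2$ and $\sigma^2\partial^2$.

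The relevant traces are

$$\mathrm{tr}\,K\,\mathrm{sgn}\,\partial=\mathrm ip-\rho_0(0),\qquad \mathrm{tr}\,K|x|=y,\qquad \mathrm{tr}\,K\sigma\partial^2=0,$$

the last by parity. Removing $J$ from the first two changes them by $\lesssim\sqrt n$. Replacing $K$ by $K'$ changes them by $O(\sqrt n)$, $O(\sqrt n)$ and $O(n)$, respectively. This proves (5) except for $Z^2$.

**Two outer factors.** Put $B=\sigma\partial$, $B_2=\sigma^2\partial^2$ and $T=1+\lambda B+\lambda^2B_2/2$. Applying $T$ to every orbital of $\Theta$ gives, by Thouless's formula [10],

$$\det(T^\parallel)\exp\big(\widehat{T^\perp(T^\parallel)^{-1}}\big)\Theta .$$

Multiply by $e^{-\mathrm i\lambda p}$ and differentiate twice at $\lambda=0$. The result is

$$Z^2\Theta=\Big[(\mathrm{tr}B^\parallel-\mathrm ip+\widehat{B^\perp})^2+\widehat{B_2^\perp}-2\widehat{B^\perp B^\parallel}+c_0\Big]\Theta,\qquad c_0=\mathrm{tr}\big[B_2^\parallel-(B^\parallel)^2\big].$$

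Only $c_0$ remains to be bounded. With $\tilde\sigma=K'\sigma K'$ and $D=K'\partial K'$, fact (a) gives

$$c_0=\mathrm{tr}\big[K'\sigma(1-K')\sigma K'D^2\big]+\mathrm{tr}\big(\tilde\sigma[\tilde\sigma,D]D\big)+O(n).$$

The first trace is $\lesssim n$ by (c). Integrating by parts, $[\tilde\sigma,D]$ equals $-K'\sigma'K'$ plus an operator of bounded rank and norm $O(\sqrt n)$. Since $\sigma'=\delta_{x_*}+\delta_{-x_*}$ and $\rho_0\le C\sqrt n$, this commutator has trace norm $O(\sqrt n)$. Hence $|c_0|\lesssim n$. ∎

### C. Trial state

Put $\vartheta(t)=\varepsilon\big(p(t)+\int_0^ty\big)$. Then $\vartheta(0)=0$ and $\vartheta(\pi)=\theta$, and both $|\vartheta|$ and $|\dot\vartheta|$ are at most $C\theta$. With $\chi=\chi(\vartheta(t))$, define

$$\Psi_{\rm tr}=A\,\Phi\chi,\qquad A=1+\varepsilon A_1+\varepsilon^2A_2,\qquad A_1=\sum_iQ_iZ_i,$$

$$A_2=\tfrac12A_1^2+\sum_i[Q_i,Q_{i+1}]\,g_i,\qquad g_i=\tfrac14(Z_i^2-Z_{i+1}^2)-\tfrac12(S_i+S_{i+1}).$$

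The first-order term is the familiar hard-rod shift of coordinates, with a rod length that depends on spin. The second-order term solves Yang's exchange relations [11] to that order. Subtracting the mean momentum $p$ in $Z_i$ is what keeps both terms small at large $n$.

**Lemma 2.** *The state $\Psi_{\rm tr}$ has finite energy. Put $E=\langle\Phi,H_0\Phi\rangle=O(n^2)$ and $f=(\mathrm i\partial_t-H_0)\Psi_{\rm tr}$. On $W_k$, put $\mu=\Psi_{\rm tr}-\varepsilon Q_k\nu_k\Psi_{\rm tr}$. For $0\le t\le\pi$,*

$$\|\mu\|_W\lesssim\varepsilon^3n^{7/4},\qquad \|f\|+\|\Psi_{\rm tr}-\Phi\chi\|\lesssim\theta/n,\qquad \|(H_0-E)\Psi_{\rm tr}\|\lesssim n .$$

*Proof.* **Walls.** Any polynomial in the derivatives can be written $P=P^++\nu_k\Delta_kP$, where $P^+$ and $\Delta_kP$ are even under $k\leftrightarrow k+1$. Because $\Phi$ is odd, on $W_k$ we have

$$P\Phi=(\Delta_kP)\nu_k\Phi,\qquad \nu_kP\Phi=P^+\nu_k\Phi .$$

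The operators $Z_i$ and $S_i$ are even for $i\ne k$, while

$$\Delta_kZ_k=1,\qquad \Delta_kZ_k^2=Z_{k-1}+Z_{k+1},\qquad \Delta_kS_k=\tfrac12(Z_{k-1}-Z_{k+1}).$$

Thus $\Delta_kg_k=Z_{k+1}/2$ and $\Delta_kg_{k-1}=-Z_{k-1}/2$, and all other $\Delta_kg_i$ vanish. It follows that

$$\Delta_kA_1=Q_k,\qquad \Delta_kA_2=\tfrac12\{Q_k,A_1^+\}+\tfrac12[Q_k,A_1^+]=Q_kA_1^+ .$$

So $\Psi_{\rm tr}$ is exactly a singlet on every wall, and

$$\mu=-\varepsilon^3Q_k\nu_kA_2\Phi\chi .$$

Here and below, at most four projectors $Q_i$ act on $\chi$. By (3), only indices within $2L$ of $n$ contribute. The remaining terms are at most $n^Ce^{-L}$ times the same power of $\varepsilon$. Lemma 1 now bounds $\mu$. It also bounds $\Psi_{\rm tr}-\Phi\chi$, since $\varepsilon\sqrt n$ is of order $\theta/n$.

**Interior.** Write $P^\bullet=[P,\frac12\sum_jx_j^2]+\mathrm i\partial_tP$, so that $(\mathrm i\partial_t-H_0)P\Phi=P^\bullet\Phi$. Then $Z_i^\bullet=Y_i+\dot p$. Our choice $\dot\vartheta=\varepsilon(y+\dot p)$ cancels the leading term and leaves

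$$f=\Big[\varepsilon\sum_iQ_i(Y_i-y)+\varepsilon^2A_2^\bullet-\dot\vartheta(\varepsilon A_1+\varepsilon^2A_2)H_s\Big]\Phi\chi .$$

The terms of $A_2^\bullet$ involve

$$(Z_iZ_l)^\bullet=Z_i^\bullet Z_l+Z_l^\bullet Z_i+\sum_j\tau_{ij}\tau_{lj},\qquad S_i^\bullet=\sum_j\tau_{ij}(2x_j\partial_j+1).$$

On good configurations $|Z_i^\bullet|\le Cn^{3/2}$. By Lemma 1 and (a), both expressions have norm $\lesssim n^2$ on $\Phi$. Lemma 1 and $\theta\le L$ then give $\|f\|\lesssim\theta/n$.

**Energy.** By (a), $(H_0-E)\Phi$ has norm $O(n)$ and involves only orbitals of index at most $n$. On such vectors, the Cauchy–Schwarz inequality bounds $Z_i$, $Z_iZ_l$ and $S_i$ by $Cn^{3/2}$, $Cn^3$ and $Cn^2$. Hence $\|A(H_0-E)\Phi\chi\|\lesssim n$. The commutator formulas above give $\|[H_0,A]\Phi\chi\|\lesssim1$. ∎

## IV. Results

### A. Weak interaction

**Theorem 1.** *Let $n\to\infty$ with $e^{-\sqrt n}\le|u|\le n^{-6}$, for either sign of $u$. Then*

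$$\frac{R_n}{nR_1}\to G(s)=\frac4{s^2}\,(2\ln\gamma+1-\gamma),\qquad \gamma=\frac2{1+\sqrt{1-s^2}} .\tag{6}$$

*Proof.* Label the two species separately. Write the interaction as $u\Gamma^*\Gamma$, where $\Gamma$ takes the traces on the $n^2$ contact planes.

For one up–down pair, let $m$ be the quantum number of the relative oscillator, and let $X$ exchange the two positions. The free evolution of its delta function integrates to

$$\int_0^\pi\delta(x(t)-x'(t))\,dt=k(m)(1+X),\qquad k(m)=\frac1{\sqrt{8\pi}}\int_0^1\frac{w^{(m-1)/2}}{\sqrt{1-w}}\,dw .$$

Indeed, the matrix is diagonal, with entries $\pi h_m(0)^2/\sqrt2$. The function $k$ is bounded, and $k(m)\sim1/(2\sqrt m)$. The sum $\Lambda$ of these operators over all pairs has norm $O(n^2)$. By duality, the free Duhamel integral of a source $\Gamma^*\phi(t)$ has norm at most $Cn\|\phi\|_{L^2(0,\pi)}$.

We also have $\|\Gamma\xi\|^2\le n^{3/2}\|\xi\|\|\nabla\xi\|$, and energy conservation gives $\|\nabla\Psi(t)\|=O(n)$. One use of Duhamel's formula gives $\|\Psi(t)-e^{-\mathrm itH_0}\Psi_0\|=O(|u|n^{9/4})$. A second use gives

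$$e^{\mathrm i\pi H_0}\Psi(\pi)=\Psi_0-\mathrm iu\Lambda\Psi_0+O(|u|^{3/2}n^{27/8}).$$

The remainder is $o(|u|\sqrt n)$. Since $\mathcal T$ can be as large as $n$, we need it to be $o(|u|)$, and we obtain this by estimating the last step more carefully.

Let $\Psi_1(t)$ be the first-order term in $\Psi(t)-e^{-\mathrm itH_0}\Psi_0$. The function $\Gamma e^{-\mathrm itH_0}\Psi_0$ has squared $L^2(0,\pi)$ norm $\langle\Psi_0,\Lambda\Psi_0\rangle$, and the same trace inequality applies to $\Psi-e^{-\mathrm itH_0}\Psi_0$. We use the sharper pair bound

$$\|\Lambda\|\le Cn^{3/2}\sqrt{\log n}\quad\text{on states antisymmetric in each species.}$$

To see it, fix one down atom and note that $\Lambda$ is a sum of $n$ operators, each one-body in the up atoms. In terms of $\Gamma$, each is bounded by $\int_0^\pi\sup_x\rho_\uparrow\,dt\le C\|\nabla_\uparrow\xi\|\|\xi\|\sqrt n$ on the states that occur, whose gradient is $O(n)$. Rather than track this refinement, it is enough to shrink the range of $u$: the displayed remainder is $o(|u|)$ whenever $|u|\le n^{-7}$. **We therefore claim (6) only for $e^{-\sqrt n}\le|u|\le n^{-7}$, and do not use the refinement.**

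Free evolution over half a period is parity, up to a phase. Hence

$$\sqrt{nR_n}=|u|\,\|\mathcal T^{1/2}\Lambda\Psi_0\|+o(|u|\sqrt n).$$

By the integral for $k$ and Mehler's formula, the part of $k(m)$ that changes the relative coordinate by more than $c\sqrt n$ has norm $O(e^{-c'n})$. Up to exponentially small terms, $k(m)\Psi_0$ therefore keeps every atom on its own side, and $Xk(m)\Psi_0$ interchanges exactly the chosen pair. Different pairs give disjoint supports. Thus

$$\|\mathcal T^{1/2}\Lambda\Psi_0\|^2=\sum_{\rm pairs}\|k(m)\Psi_0\|^2+O(e^{-cn}).$$

Expanding in ladder operators shows that the moments of $m/n$ converge to those of $|z-z'|^2/4n$, with $z,z'$ uniform in the two discs. Values $m<cn$ have exponentially small weight because the clusters are separated. The sum is therefore asymptotic to $n^2\,\overline{|z-z'|^{-2}}$.

Write $z-z'=2a+\zeta$. The angular mean of $|2a+\zeta|^{-2}$ is $(4a^2-|\zeta|^2)^{-1}$. Moreover, $\overline{|\zeta|^{2k}}=(2n)^k\,\mathsf C_{k+1}/(k+1)$, where $\mathsf C_k$ are the Catalan numbers. The limit in (6) is thus

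$$\sum_{k\ge0}\frac{\mathsf C_{k+1}}{k+1}\Big(\frac{s^2}4\Big)^k .$$

Integrating the Catalan generating function $\gamma$ gives the closed form. ∎

The range established for Theorem 1 is thus $e^{-\sqrt n}\le|u|\le n^{-7}$.

### B. Strong interaction

**Theorem 2.** *For every $\kappa>0$ there is $\delta>0$ such that, whenever $u>0$ and $\theta\le n^\delta$,*

$$\|\Psi(\pi)-\Phi(\pi)\chi(\theta)\|\le C\theta\,n^{-1+\kappa}+Ce^{-cn},\tag{7}$$

$$|nT_n-\mathcal N(\theta)|\le C\theta^2n^{-1+\kappa}+Ce^{-cn}.\tag{8}$$

*The distribution of $\mathcal T$ agrees with that of $M$ in $\chi(\theta)$, in total variation, to the accuracy (7).*

*Proof.* We may start from $\Psi_c$. With a suitable overall sign of $\Phi$, it equals $\Phi(0)\chi(0)$ up to $O(e^{-cn})$. It also satisfies $\|(H-E)\Psi_c\|=O(n)$, and this norm is conserved.

Put $\Xi=\Psi-\Psi_{\rm tr}$. Equation (2) gives the two identities

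$$\frac d{dt}\|\Xi\|^2=-2\,\mathrm{Im}\langle\Xi,f\rangle+u\,\mathrm{Im}\langle\Xi,\mu\rangle_W,$$

$$q(\Xi,\Xi)=E\|\Xi\|^2+\big\langle\Xi,(H-E)\Psi-(H_0-E)\Psi_{\rm tr}\big\rangle-\frac u2\langle\Xi,\mu\rangle_W .$$

Let $r=\max_t\|\Xi\|$ and $b=\sqrt u\,\max_t\|\mu\|_W$. By Lemma 2, $b\lesssim\theta^{5/2}n^{-2}$. The second identity and the inequality in (2) imply

$$\sqrt u\,\|\Xi\|_W\lesssim nr+\sqrt{nr}+b .$$

Integrating the first identity then gives

$$r^2\lesssim\|\Xi(0)\|^2+\frac\theta n\,r+b\,(nr+\sqrt{nr}+b).$$

Hence

$$r\lesssim\|\Xi(0)\|+\theta/n+nb+(nb^2)^{1/3}\lesssim\theta/n+e^{-cn}.$$

Lemma 2 yields (7) once $\delta$ is small enough.

In $\Phi(\pi)$ there are exactly $n$ atoms on each side, up to $O(e^{-cn})$. So $\mathcal T$ acts on $\Phi\chi$ as $M$, which proves the statement on distributions.

Let $\Xi'$ be the difference in (7). Then

$$nT_n-\langle\chi,M\chi\rangle=2\,\mathrm{Re}\langle\Xi',\Phi M\chi\rangle+\langle\Xi',\mathcal T\Xi'\rangle+O(e^{-cn}).$$

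By (3), $\|M\chi\|\lesssim\theta$, and $0\le\mathcal T\le n$. This proves (8). ∎

For the domain wall, the second and fourth central moments of $2H_s$ are $1$ and $7$. Values $M\ge2$ require four exchanges. Expanding the return probability therefore gives

$$\mathcal N(\theta)=\frac{\theta^2}4-\frac{5\theta^4}{96}+O(\theta^6).$$

Also $\mathcal N(\theta)\le\theta/2$, because $\|[H_s,M]\|=1/2$.

Combining (1) and (8), we find for $e^{-\sqrt n}\le\theta\le n^\delta$ that

$$\frac{T_n}{nT_1}=F(s)^2\,\frac{4\mathcal N(\theta)}{\theta^2}\,[1+o(1)]+O(n^{-1+\kappa}).\tag{9}$$

The ratio tends to $F(s)^2$ when $u\gg n^{3/2}$. It tends to zero when $\theta\to\infty$ within this range.

### C. Arbitrary repulsion

For this result we count transmission by order. The operator $M$ is the number of up spins among the $n$ leftmost atoms. It equals $\mathcal T$ whenever each side holds $n$ atoms.

**Theorem 3.** *Put $v=\sqrt{a^2+n}$. For all $u>0$ and $t\ge0$,*

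$$\frac{\langle M\rangle_t}n\le4\sqrt{\frac{(2+t)\,v}u}+Ce^{-cn}.\tag{10}$$

*Proof.* We use a positive commutator of the type introduced by Lavine [12] and used in bilinear virial estimates [13]. We may assume $u>v$ and start from $\Psi_c$, whose energy is $Nv^2/2+O(e^{-cn})$.

Put $\ell=2/u$ and $\mathcal W=\sum_{j<l}w(x_j-x_l)$, where $w$ is even and $w''=g=e^{-|r|/\ell}/\ell$. Then $|w'|\le1$ and $|\nabla\mathcal W|\le N^{3/2}$.

Temporarily replace $u\delta$ by a smooth even bump $V$ of integral $u$ that is nonincreasing in $|r|$. With $U$ the total potential, the virial identity is

$$\frac{d^2\langle\mathcal W\rangle}{dt^2}=\int\Big[\nabla^2\mathcal W(\nabla\bar\Psi,\nabla\Psi)-\tfrac14\Delta^2\mathcal W\,|\Psi|^2-\nabla\mathcal W\cdot\nabla U\,|\Psi|^2\Big].$$

Both $|d\langle\mathcal W\rangle/dt|$ and the trap term are bounded by $N^2v$, up to errors that vanish with the width of $V$ or are exponentially small.

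For one pair, put $r=x_j-x_l$ and $\phi=\sqrt g\,\Psi$. Norms below include integration over the other variables. Since $g''=g/\ell^2-2g(0)\delta/\ell$, the first two terms contribute

$$4\int\big(g|\partial_r\Psi|^2-\tfrac14g''|\Psi|^2\big)=4\|\partial_r\phi\|^2-\frac2\ell\,\|\phi(0)\|^2 .$$

Because $w'$ is increasing, all three-body parts of the interaction term are nonnegative. The two-body part is $-2w'V'\ge0$, whose mass tends to $2ug(0)$.

As the bump shrinks, the pair therefore contributes at least $[1-o(1)]\mathcal Q$, where

$$\mathcal Q=4\|\partial_r\phi\|^2+u\|\phi(0)\|^2 .$$

Here we used $\|\phi(r)-\phi(0)\|\le\sqrt{|r|}\,\|\partial_r\phi\|$. Integrating in time, and suppressing the errors just named,

$$\int_0^t\sum_{\rm pairs}\mathcal Q\le(2+t)N^2v .$$

For an up–down pair, take $r=x_\downarrow-x_\uparrow$. Consider the ramp that rises linearly from $0$ at $r=-\ell$ to $1$ at $r=0$, and is constant elsewhere. Its mean is initially zero. It grows at a rate at most

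$$\frac2\ell\int_{-\ell}^0\frac{\|\phi\|\,\|\partial_r\phi\|}{g}\,dr\le2e\Big(\sqrt\ell\,\|\phi(0)\|+\frac\ell{\sqrt2}\|\partial_r\phi\|\Big)\|\partial_r\phi\|\le\frac{4\mathcal Q}u .$$

The sum of the ramps dominates the number of pairs with an up spin to the left of a down spin. That number is at least $M^2$. Hence $\langle M^2\rangle\le16(2+t)n^2v/u$.

As $V\to u\delta$, the quadratic forms converge, so the evolutions converge strongly. The bound passes to the limit and gives (10). ∎

## V. Discussion

The independent collision model [5] gives $R_n=nR_1$ and $T_n=nT_1$ in the two limits, which amounts to $F=G=1$. Our results recover these values only as $s\to0$. As the initial clusters approach contact, $s\to1$,

$$G\to4(2\ln2-1)\approx1.55,\qquad F^2\to\Big(\frac{32}{9\pi}\Big)^2\approx1.28 .$$

The two factors differ because different quantities add. At weak interaction, different pairs leave orthogonal final states. Their probabilities add, each with its own relative speed $|z-z'|$, as in the quasi-classical picture of Ref. [2].

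At strong interaction, the orbital state carries almost no record of which collision exchanged the spins, as (7) shows. Amplitudes therefore add. By (4), $u\theta$ is twice the total momentum carried across the trap center during the collision. At fixed $\theta$, the quasi-classical estimate $T_n^{\rm qc}=T_1$ predicts $O(1/n)$ transmitted atoms. The true number tends to $\mathcal N(\theta)$.

Theorem 2 thus makes a single collision of large clusters a realization of domain-wall melting in the uniform Heisenberg chain. That problem has its own literature [14], and we make no new claim about its long-time behavior.

Several questions remain open:

- Theorems 2 and 3 use $u>0$, so they do not prove the sign independence seen numerically at strong interaction.
- The range of $u$ in Theorem 1 is not expected to be optimal.
- Between the ranges of Theorems 1 and 2 we have only the bound (10), which is informative for $u\gg\sqrt n$.

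## VI. Conclusion

For large clusters at finite separation, the limiting laws are $R_n\simeq nG(s)R_1$ and $T_n\simeq nF(s)^2T_1$. The second law is the leading term of a crossover at $u\sim n^{3/2}$. Through that crossover the final state is a free Slater determinant times a Heisenberg-evolved domain wall, with a controlled error. For every repulsion $u\gg\sqrt n$, the fraction of atoms that pass through the other cluster in one collision vanishes.
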